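\documentclass{article}

\title{The entropy cost of coding a Markov chain with exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\iid}{i.i.d.}

\begin{document}

\maketitle

\begin{abstract}
Angel and Spinka proved that an ergodic countable-state Markov chain with exponential return times is a finitary factor of an \iid\ process, with exponential tails for the coding window. They conjectured that the entropy of the source can be taken arbitrarily close to that of the chain, and asked whether the two can be equal. We prove that the conjecture holds for a finite-entropy chain exactly when the entropy carried by its excursions of length $n$ decays exponentially in $n$. This condition can fail, and then every such source has infinite entropy. We also determine when the source can be finite-valued. Equal entropy is impossible already for some two-state chains, and we characterize the finite-state chains for which it is possible.
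\end{abstract}

\section{Introduction}

A finitary coding of a process by independent random variables has two costs: the entropy of the source, and the distance one must look to compute an output symbol. For Markov chains, each is known to be small for a suitable coding. In this paper we determine when both can be small at once.

A process $X=(X_n)_{n\in\Z}$ is a \textbf{finitary factor} of $Y=(Y_n)_{n\in\Z}$ if it is a shift-equivariant function of $Y$ and $X_0$ is determined by $Y_{[-R,R]}$, where $R$ is an almost surely finite stopping time for the filtration generated by $Y_{[-r,r]}$, $r\ge0$. We call $R$ the \textbf{coding window} and $Y$ the \textbf{source}. A nonnegative random variable has \textbf{exponential tails} if it has a finite exponential moment. When $R$ does, we say that $Y$ \textbf{codes $X$ with exponential tails}.

Throughout, $M$ is a stationary Markov chain on a countable state space, with transition matrix $P$ and stationary law $\pi$. We assume that it is ergodic (irreducible, aperiodic and positive recurrent), that its return times have exponential tails, and that its Kolmogorov--Sinai entropy $h$ is finite. Logarithms are in base 2.

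Fix a state $s$. An \textbf{excursion} is a path of positive probability which starts at $s$ and ends at its first return to $s$. Let $\cE$ be the set of excursions, and write $|e|$ and $p(e)$ for the length and the probability of $e\in\cE$. For a random excursion $e$ with law $p$, put
\[ T:=|e|, \qquad I:=-\log p(e). \]
Then $h=-\E\log P(M_0,M_1)=\E I/\E T$.

Angel and Spinka \cite[Theorem~1]{AS} showed that some \iid\ process codes $M$ with exponential tails. Their source has infinite entropy. In \cite[Section~3]{AS} they conjectured that entropy $h+\eps$ suffices, and asked whether entropy $h$ does. Our main result identifies the chains for which the conjecture is true.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eps>0$, some \iid\ process of entropy less than $h+\eps$ codes $M$ with exponential tails.
\item $M$ is a finitary factor of some \iid\ process of finite entropy, with $\E R^\gamma<\infty$ for some $\gamma>1$.
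\item There are $C,c>0$ such that, for all $n$,
\[ \E[I;\,T=n]=\sum_{|e|=n}p(e)\log\frac1{p(e)}\le Ce^{-cn}. \]
\end{enumerate}
\end{thm}

So the infimum of the entropies of \iid\ processes coding $M$ with exponential tails is either $h$ or $\infty$. By H\"older's inequality, it is $h$ whenever $\E I^{1+\delta}<\infty$ for some $\delta>0$. The other case also occurs.

\begin{example}\label{ex:bad}
Let $P(s,s)=\frac12$. For each $n\ge2$, put $k_n:=\lceil 2^n/n^3\rceil$ and attach to $s$ a family of $2^{k_n}$ directed cycles of length $n$, each entered with probability $2^{-n-k_n}$. Different cycles meet only at $s$. Then $\P(T=n)=2^{-n}$ and $\E[I;T=n]\sim n^{-3}$. Thus $h<\infty$, and even $\E[TI]<\infty$, but (iii) fails.
\end{example}

The next result concerns a prescribed source. Let $\gamma_*:=\sup\{\gamma:\E I^\gamma<\infty\}$, and note that $\gamma_*\ge1$.

\begin{thm}\label{thm:any}
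Let $Y$ be any \iid\ process of entropy greater than $h$. Then $M$ is a finitary factor of $Y$ with a coding window which has
\begin{enumerate}[label=\textup{(\alph*)}]
\item exponential tails, if $I$ has exponential tails;
\item finite moments of all orders less than $\gamma_*$;
\item finite mean, if $\E[TI]<\infty$.
\end{enumerate}
Conversely, a coding of $M$ by a finite-valued \iid\ process can have exponential tails only if $I$ does, and it has $\E R^\gamma=\infty$ for all $\gamma>\gamma_*$.
\end{thm}

Part (c) and Example~\ref{ex:bad} show that one cannot allow $\gamma=1$ in Theorem~\ref{thm:main}(ii). Part (a) also strengthens \cite[Theorem~2]{AS}: a stationary renewal process whose jumps are non-lattice with exponential tails is coded with exponential tails by \emph{every} \iid\ process of larger entropy. Indeed, the time since the last renewal is a chain with at most one excursion of each length, so that $\E 2^{I/2}=\sum_n\P(T=n)^{1/2}<\infty$.

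Without an entropy gap, algebraic obstructions appear. Let $\Gamma$ be the subgroup of $(\Z,+)\times(\mathbb R_{>0},\cdot)$ generated by the pairs $(|e|,p(e))$, $e\in\cE$.

\begin{thm}\label{thm:equal}
Let $Y$ be an \iid\ process of entropy $h$, whose marginal $q$ has support $A$, and put $\beta(t):=\sum_{a\in A}q(a)^t$. If $Y$ codes $M$ with exponential tails, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_{e\in\cE}p(e)^t\beta(t)^{-|e|}=1$ for all $t$ in some interval $[1,1+\delta)$, and
\item $(1,q(a))\in\Gamma$ for all $a\in A$.
\end{enumerate}
If $M$ has finitely many states, these two conditions are also sufficient, and \textup{(a)} holds if and only if, for all real $t$, $\beta(t)$ equals the spectral radius $\rho(t)$ of the matrix $P^{(t)}$ obtained by raising the positive entries of $P$ to the power $t$.
\end{thm}

Condition (a) determines $\beta$, so up to renaming symbols there is at most one such source. Often there is none. For an ergodic two-state chain with one forbidden transition, $\rho(0)=(1+\sqrt5)/2$, whereas $\beta(0)=|A|$. The question of \cite{AS} therefore has a negative answer even for two states. The symmetric two-state chain with flip probability $\theta\ne\frac12$ satisfies (a) with $q=(\theta,1-\theta)$, but violates (b). Simple random walk on a finite connected non-bipartite regular graph satisfies both conditions.

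\subsection{Prior results}

For finite state spaces, finitary codings with an entropy gap were constructed by Akcoglu, del Junco and Rahe \cite{ADR}. Harvey, Holroyd, Peres and Romik \cite{HHPR} obtained exponential tails, which is the finite-state case of Theorem~\ref{thm:any}. For countable state spaces, Rudolph \cite{Rud} proved that $M$ is finitarily isomorphic to an \iid\ process, and Spinka \cite{Spi} recently gave a short proof. Meyerovitch and Spinka \cite{MS} showed that any countable-valued finitary factor of an \iid\ process, if it has finite entropy, has a finite-valued source of nearly the same entropy. These three results do not bound the coding window. The theorem of \cite{AS}, which Chazottes, Gallo and Takahashi \cite{CGT} relate to Gaussian concentration, bounds the window but not the entropy.

At equal entropy, obstructions to isomorphisms with finite expected coding length in both directions go back to Parry \cite{Par}. Groups of cycle weights such as $\Gamma$ were shown to be invariants by Krieger \cite{Kri}, and Tuncel's beta function $\rho$ by Schmidt \cite{Sch}. For factor maps, Harvey and Peres \cite{HP} obtained the informational variance as an invariant; see also Gabor \cite{Gab}. The necessity part of Theorem~\ref{thm:equal} assumes neither invertibility nor finite alphabets. The sufficiency part rests on a theorem of Marcus and Tuncel \cite{MT93}, together with a synchronization device in the spirit of Ashley \cite{Ash}. The related problem of right-closing maps from a chain onto a Bernoulli shift is solved in \cite{MT01}.

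Our construction borrows three ideas. Matching renewals of the chain to occurrences of the word $0\cdots01$ in an \iid\ process comes from \cite{ADR,KS,Spi}. Passing unused random bits between blocks comes from \cite{HHPR}. Individual blocks are sampled by the algorithm of Knuth and Yao \cite{KY}.

\subsection{Outline}

We first explain condition (iii). In a finitary coding, some finite word of the source forces a visit to $s$. An excursion of length $n$ can only be produced where this word is absent from an interval of length $n$. This has exponentially small probability, whatever the value of any one source symbol. So only an exponentially small fraction of the entropy of the source is available to such excursions. This leads to the negative parts of Theorems~\ref{thm:main} and~\ref{thm:any}.

\begin{prop}\label{prop:nec}
Let $M$ be a finitary factor of an \iid\ process $Y$ of finite entropy, with coding window $R$. If $\E R^\gamma<\infty$ for some $\gamma>1$, then \textup{(iii)} holds. If $Y$ is finite-valued, then there is $C$ such that, for all $n,r\ge1$,
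\begin{equation}\label{eq:finite}
\P\big(I>C(n+r)\big)\le \P(T>n)+Cn\,\P(R>r).
\end{equation}
\end{prop}

The construction has two parts. The first cuts $\Z$ into blocks using very little entropy. Let $u_n:=P^n(s,s)$, and fix $k\ge2$ such that $u_n>0$ for all $n\ge k$. Let $\xi$ be an \iid\ Bernoulli$(\eta)$ process. Call $i$ a \textbf{cut} if $\xi_{(i-k,i]}=0\cdots01$, and call $(i,i']$ a \textbf{block} if $i<i'$ are consecutive cuts. The cuts form a renewal process. Its jump $L$ is distributed as the time at which $0\cdots01$ is first completed in $\xi_1,\xi_2,\dots$, so $L$ has exponential tails and $\E L\ge1/\eta$.

A \textbf{loop} is a finite concatenation $\omega$ of excursions. We write $|\omega|$ for its length, $p(\omega)$ for its probability, and $I(\omega):=-\log p(\omega)$.

\begin{lemma}\label{lem:stop}
There is $C_0\ge1$ such that the following holds for all small $\eta>0$. An \iid\ sequence $e_1,e_2,\dots$ with law $p$ admits a randomized stopping time $N\ge1$ for which the loop $\Omega:=e_1\cdots e_N$ has these properties.
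\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Omega|$ has the law of $L$.
\item There are probability measures $Q_t$ on $\cE$, defined for $t\ge1$ with $u_t>0$, with
\[ Q_t(e)\le \bar p(e):=C_0(1-\eta)^{-|e|}p(e), \]
which generate the law of $\Omega$ given $|\Omega|=n$ from right to left: start at $t=n$, draw $e$ from $Q_t$, place it on $(t-|e|,t]$, replace $t$ by $t-|e|$, and repeat until $t=0$.
\item If $\E[TI]<\infty$, then $\E[|\Omega|\,I(\Omega)]<\infty$.
\end{enumerate}
\end{lemma}

The bound in (b) will let each rare excursion be supplied whole by a single source symbol. All remaining choices are made with fair bits, and the second part delivers these bits to the blocks. A \textbf{sampler} is a rule which reads fair bits one at a time, halts almost surely, and returns an output.

\begin{lemma}\label{lem:stack}
Let $\xi$ be as above, and let $W$ and $B$ be \iid\ processes, with $\xi,W,B$ independent. Suppose that $W$ is countable-valued and that $B_0$ is a string of fair bits whose random length is bounded and has mean $r$. For each possible block length $n$ and each value of $W_{[1,n]}$, fix a sampler whose output is a word of length $n$. Let $D$ be the number of bits read by the sampler for $(L,W_{[1,L]})$, and suppose that $\E D<r\,\E L$.

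Then there is a finitary factor of $(\xi,W,B)$ whose restrictions to the blocks are, given $(\xi,W)$, independent and distributed as the outputs of the corresponding samplers. Its coding window has exponential tails if $D$ does, finite moments of all orders less than $\gamma$ if $\gamma\ge1$ and $\E D^\gamma<\infty$, and finite mean if $\E[LD]<\infty$.
\end{lemma}

The proof of Theorem~\ref{thm:equal} does not use these lemmas and is given last.

\section{Proofs}

We use three classical facts.

\emph{Kendall's theorem} \cite[Theorem~15.1.1]{MeT}. The renewal sequence of a non-lattice jump distribution with finite mean converges exponentially fast if and only if the jumps have exponential tails.

\emph{First passage times} \cite[Theorem~3.3.1]{Gut}. Suppose that the step of a random walk has positive mean, and that its negative part has a finite moment of order $\gamma\ge1$. Then the first time the walk exceeds a given level has a finite moment of order $\gamma$.

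\emph{The Knuth--Yao sampler} \cite{KY}. Every law $\mu$ on a countable set has a sampler which returns $x$ after at most $d$ bits with probability $2^{-d}\lfloor2^d\mu(x)\rfloor$. The number $D$ of bits it reads satisfies
\begin{equation}\label{eq:KY}
\P(D>d)\le\sum_x\min\{\mu(x),2^{-d}\},\qquad \E D\le H(\mu)+2,
\end{equation}
where $H$ denotes Shannon entropy.

An \iid\ process $Y$ of finite entropy is countable-valued. For such a source we let $R_j$ be the least $r$ such that $Y_{[j-r,j+r]}$ almost surely determines the output at $j$. Then $R_0$ is the smallest coding window, and we take $R=R_0$. The event $\{R_j\ge d\}$ depends only on the $Y_i$ with $|i-j|<d$. The constants $C,c>0$ may change from line to line.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:nec}. Assume (iii) and fix $\eps>0$.

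\emph{The source.} Choose $\eta<\eps/4$ so small that Lemma~\ref{lem:stop} applies, $H(\xi_0)<\eps/6$, and
\begin{equation}\label{eq:sum}
\sum_{e\in\cE}\bar p(e)\Big(1+\log\frac1{p(e)}\Big)<\infty .
\end{equation}
This is the only use of (iii). Given a finite set $F\subset\cE$ with $\sum_{e\notin F}\bar p(e)<1$, let $W_0$ equal $e$ with probability $\bar p(e)$ for each $e\notin F$, and a blank symbol otherwise. Since $\bar p\ge p$, \eqref{eq:sum} shows that $H(W_0)\to0$ as $F$ increases to $\cE$. Fix $F$ with $H(W_0)<\eps/6$.

Put $r:=h+\eps/2$. Let $B_0$ consist of $\ell$ fair bits with probability $r/\ell$, and be empty otherwise. For large $\ell$ we have $H(B_0)<r+\eps/6$. The source $(\xi,W,B)$ then has entropy less than $h+\eps$.

\emph{Filling a block.} Given $n$ and $W_{[1,n]}$, generate a loop from right to left, starting at $t=n$, as follows. If $W_t$ is an excursion $e$, use it with probability $Q_t(e)/\bar p(e)$. If $W_t$ is blank or is not used, draw an excursion from $Q_t(\,\cdot\mid F)$. This is well defined because $Q_t(\cE\setminus F)<1$. Subtract the length of the chosen excursion from $t$, and continue until $t=0$. Let $\mu(\,\cdot\mid n,W_{[1,n]})$ be the law of the result.

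Each step examines a new coordinate of $W$. After averaging over $W$, the step at $t$ therefore has law $Q_t$, and the loop has the law of $\Omega$ given $|\Omega|=n$. Accordingly, when $n=L$ we denote the loop by $\Omega$. We use the Knuth--Yao samplers of the laws $\mu$ in Lemma~\ref{lem:stack}, identifying a loop of length $n$ with its states at times $1,\dots,n$.

\emph{The number of bits.} Since $\sum_{|\omega|=n}p(\omega)=u_n\le1$, Gibbs' inequality gives $H(\Omega\mid L=n)\le\E[I(\Omega)\mid L=n]$. Conditioning on $W$ cannot increase entropy, so \eqref{eq:KY} yields
\begin{equation}\label{eq:cost}
\E[D\mid L]\le\E[I(\Omega)\mid L]+2 .
\end{equation}
By Wald's identity, $\E I(\Omega)=\E N\,\E I$ and $\E L=\E N\,\E T$. Hence
\[ \E D\le h\,\E L+2\le(h+2\eta)\,\E L<r\,\E L . \]
Given $W$, there are at most $n$ steps, each with at most $|F|+1$ outcomes. So $\mu$ has at most $(|F|+1)^n$ atoms, and \eqref{eq:KY} gives
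\[ \P(D>d)\le\P(L>n)+(|F|+1)^n2^{-d}\qquad\text{for all }n. \]
Taking $n$ to be a small multiple of $d$ shows that $D$ has exponential tails. Lemma~\ref{lem:stack} now produces a process $X$ which $(\xi,W,B)$ codes with exponential tails.

\emph{The law of $X$.} Given the position of the first positive cut, $X$ continues from there as a concatenation of independent copies of $\Omega$. As $N$ is a stopping time, this is a concatenation of independent excursions with law $p$, that is, the chain started at $s$. Thus, for each $j$, the law of $X_{[n,n+j]}$ tends to that of $M_{[0,j]}$ as $n\to\infty$. Since $X$ is stationary, it has the law of $M$.
\qed

\subsection{Proof of Theorem~\ref{thm:any}}

The converse statements follow from \eqref{eq:finite}, with $n=r$ for exponential tails and $n=\lceil\log^2r\rceil$ for moments.

For the construction, we may replace $Y_i$ by a finite-valued function of it, and so assume that $Y$ is finite-valued with entropy greater than $h+\eps$ for some $\eps>0$. Repeat Section~\ref{sec:main} without $W$, taking $\mu$ to be the law of $\Omega$ given $|\Omega|=n$. Then \eqref{eq:sum} is not needed. We still have \eqref{eq:cost} and $\E D<r\,\E L$, and we obtain $M$ as a finitary factor of the finite-valued process $(\xi,B)$, whose entropy is less than $h+\eps$.

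At most $2^{d/2}$ loops of a given length have $I(\omega)\le d/2$. Using \eqref{eq:KY} and $N\le L$, we get, for all $n\ge1$,
\begin{align*}
\P(D>d)&\le2^{-d/2}+\P\big(I(\Omega)>d/2\big)\\
&\le2^{-d/2}+\P(L>n)+\P\big(I(e_1)+\dots+I(e_n)>d/2\big).
\end{align*}
If $I$ has exponential tails, take $n$ to be a small multiple of $d$. Chernoff's bound then shows that $D$ has exponential tails. In general, take $n=\lceil\log^2d\rceil$ and bound the last term by $n\,\P(I>d/(2n))$. This shows that $D$ has all moments of order less than $\gamma_*$, in addition to its finite mean. Finally, if $\E[TI]<\infty$, then $\E[LD]<\infty$ by \eqref{eq:cost} and Lemma~\ref{lem:stop}(c). By Lemma~\ref{lem:stack}, the window $R$ of the coding by $(\xi,B)$ satisfies (a)--(c).

By \cite[Theorem~1]{HHPR}, a finite-valued \iid\ process codes any finite-valued \iid\ process of smaller entropy with exponential tails. Let $R'$ be the window of such a coding of $(\xi,B)$ by $Y$. The window $R''$ of the composition satisfies
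\[ \P(R''>2n)\le\P(R>n)+(2n+1)\P(R'>n), \]
so it also satisfies (a)--(c).
\qed

\subsection{Proof of Proposition~\ref{prop:nec}}

Let $q$ be the marginal of $Y$ and put $J_i:=-\log q(Y_i)$. On $\{M_0=s\}$, let $T$ and $I$ refer to the excursion $e$ which starts at time $0$, and set
\[ U:=\bigcup_{j=0}^T[j-R_j,j+R_j]. \]
The cylinder specified by the values of $Y$ on $U$ forces $M_0=s$ and forces the excursion to be $e$. Its probability is therefore at most $p(e)$, which means that
\begin{equation}\label{eq:info}
I\le\sum_{i\in U}J_i .
\end{equation}
If $Y$ is finite-valued, this gives $I\le C(T+\max_{0\le j\le T}R_j)$, and \eqref{eq:finite} follows by a union bound.

Now suppose that $\E R^\gamma<\infty$ with $\gamma>1$. Fix a word $w$ of positive probability such that $Y_{[-m,m]}=w$ forces $M_0=s$. Given $n$, choose $\lfloor(n-1)/(2m+1)\rfloor$ disjoint subintervals of $[1,n-1]$ of length $2m+1$. Let $E_{n,i}$ be the event that $Y$ differs from $w$ on each of these intervals which does not contain $i$. Then $E_{n,i}$ contains $\{M_0=s,T=n\}$, and $\P(E_{n,i})\le Ce^{-cn}$ uniformly in $i$.

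The event $E_{n,i}\cap\{R_j\ge|i-j|\}$ does not depend on $Y_i$. Hence, by \eqref{eq:info},
\begin{align*}
\E[I;\,M_0=s,\,T=n]
&\le\sum_{j=0}^n\sum_{i\in\Z}\E\big[J_i;\,E_{n,i}\cap\{R_j\ge|i-j|\}\big]\\
&\le C\,H(q)\,(n+1)\sum_{d\ge0}\min\{e^{-cn},(d+1)^{-\gamma}\}\\
&\le C(n+1)e^{-c(1-1/\gamma)n}.
\end{align*}
Dividing by $\pi(s)$ gives (iii).
\qed

\subsection{Proof of Lemma~\ref{lem:stop}}

Let $b_n:=\P(L>n)$ and $c_n:=\P(L=n)$. There is no cut at $n$ when $\xi_n=0$, so $(1-\eta)b_{n-1}\le b_n\le b_{n-1}$. With $u_{-1}:=0$, define
\begin{equation}\label{eq:g}
g_n:=u_n-\sum_{j=1}^nc_ju_{n-j}=\sum_{j=0}^n(u_j-u_{j-1})\,b_{n-j}\qquad(n\ge0),
\end{equation}
and put $g_n:=0$ for $n<0$. This will be the probability of visiting $s$ at time $n$ and continuing, so we first check that it is nonnegative.

Let $\kappa:=\inf\{u_n:u_n>0\}$, which lies in $(0,1]$ since $u_n\to\pi(s)$. By \eqref{eq:g},
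\[ \Big|\frac{g_n}{b_n}-u_n\Big|\le\sum_{j\ge0}|u_j-u_{j-1}|\big((1-\eta)^{-j}-1\big). \]
By Kendall's theorem and dominated convergence, the right side is at most $\kappa/2$ for small $\eta$. Then
\begin{equation}\label{eq:gb}
\tfrac\kappa2\,b_n\le g_n\le2b_n\qquad\text{whenever }u_n>0 .
\end{equation}
If $u_n=0$, then $n<k$, so $c_1=\dots=c_n=0$ and $g_n=0$. Also $g_0=1$. The renewal equation $\sum_nu_nz^n=1/(1-\E z^T)$ and \eqref{eq:g} give $(1-\E z^T)\sum_ng_nz^n=1-\E z^L$, that is,
\begin{equation}\label{eq:rec}
g_n+c_n=\sum_{e\in\cE}p(e)\,g_{n-|e|}\qquad(n\ge1).
\end{equation}

Let $t_i:=|e_1|+\dots+|e_i|$. If we have not stopped before step $i\ge1$ and $t_i=n$, we stop with probability
\[ \alpha_n:=\frac{c_n}{g_n+c_n}. \]
By \eqref{eq:rec} and induction on $n$, the probability of reaching $n$ and continuing is $g_n$, and that of stopping at $n$ is $c_n$. Since $\sum_nc_n=1$, this proves (a).

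For (b), let
\[ Q_t(e):=\frac{p(e)\,g_{t-|e|}}{g_t+c_t}. \]
This is a probability measure by \eqref{eq:rec}, and \eqref{eq:gb} gives the required bound with $C_0=4/\kappa$. For a fixed loop $e_1\cdots e_l$ with partial lengths $0=t_0<\dots<t_l=n$,
\[ \P\big(\Omega=e_1\cdots e_l\bigm||\Omega|=n\big)
=\frac{\alpha_n}{c_n}\prod_{i=1}^lp(e_i)\prod_{i=1}^{l-1}(1-\alpha_{t_i})
=\prod_{i=1}^lQ_{t_i}(e_i), \]
which proves (b).

For (c), note that $c_n=\eta(1-\eta)^{k-1}b_{n-k}$ for $n\ge k$, so $\inf_{n\ge k}\alpha_n>0$ by \eqref{eq:gb}. Hence, on $\{N\ge i\}$ and given $e_1,\dots,e_i$, the expected number of further excursions is bounded by a constant. By Wald's identity, so is the expectation of $|\Omega|-t_i$. Since $e_i$ is independent of $(\1_{\{N\ge i\}},t_{i-1})$,
\begin{align*}
\E[|\Omega|\,I(\Omega)]&\le\sum_{i\ge1}\E\big[I(e_i)(t_{i-1}+|e_i|+C);\,N\ge i\big]\\
&\le\E I\,\E L^2+\E N\,\big(\E[TI]+C\,\E I\big),
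\end{align*}
which is finite.
\qed

\subsection{Proof of Lemma~\ref{lem:stack}}

Number the blocks consecutively. Let $L_j$ be the length of block $j$, and let $S_j$ be the number of bits that $B$ places in it.

\emph{The construction.} For $j_0\in\Z$, \textbf{run $j_0$} begins with an empty stack and treats the blocks $j_0,j_0+1,\dots$ in turn. Block $j$ pushes its $S_j$ bits onto the stack, from left to right. Its sampler then pops bits from the top until it halts. If it needs a bit when the stack is empty, it finishes using auxiliary independent fair bits, and we say that block $j$ \textbf{fails}. Otherwise it \textbf{succeeds}. A failure leaves the stack empty, so auxiliary bits never affect later blocks.

Condition on $\xi$, $W$ and the lengths of the strings $B_i$. Within a run, no bit is read twice, and the choice of the next bit depends only on the bits already read. So the bits read are independent and fair, and the samplers behave independently, with their intended laws.

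Let $j_1<j_0$. At each stage, the stack of run $j_0$ is a top segment of the stack of run $j_1$. Indeed, this holds initially. If a block succeeds in run $j_0$, it pops the same bits in both runs, and if it fails, the stack of run $j_0$ becomes empty. In particular, a block which succeeds in some run succeeds, with the same output, in all earlier runs. We define the factor on that block to be this output. The rule is shift-equivariant. We show next that almost every block succeeds in some run. The factor is then the almost sure limit of the outputs of run $j_0$ as $j_0\to-\infty$, and so it has the required law.

\emph{The coding window.} Write $\P^0$ and $\E^0$ for conditioning on a cut at $0$, and let block $0$ end there. Let $K$ be the least $n\ge0$ such that block $0$ succeeds in run $-n$. In any fixed run, let $D_j$ be the number of bits read by block $j$, including auxiliary ones. Under $\P^0$, the triples $(L_j,S_j,D_j)$ are \iid, and $\E^0[S_j-D_j]=r\,\E L-\E D>0$.

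If $K\ge n\ge1$, then block $0$ fails in run $1-n$. In that run, the stack available to block $0$ has height at least $S_0+\sum_{j=-l}^{-1}(S_j-D_j)$ for each $0\le l<n$. Therefore
\begin{equation}\label{eq:walk}
K\ge n\quad\Longrightarrow\quad\sum_{j=-l}^0(S_j-D_j)<0\quad\text{for all }0\le l<n .
\end{equation}
Thus $\P^0(K\ge n)\le\P(\sigma>n)$, where $\sigma$ is the first time a random walk with steps distributed as $S_0-D_0$ is positive. In particular $K<\infty$ almost surely. If $\E D^\gamma<\infty$ with $\gamma\ge1$, then $\E^0K^\gamma<\infty$ by the result on first passage times. If $D$ has exponential tails, then so does $K$, by Chernoff's bound.

The output on block $0$ is determined by the source on an interval which contains that block and has length $\Lambda:=k+L_{-K}+\dots+L_0$. Since $L$ has exponential tails,
\[ \P^0(\Lambda>k+2n\,\E L)\le\P^0(K\ge n)+Ce^{-cn}. \]
Without the conditioning, the block containing the origin is size-biased. So, for increasing $f\ge0$,
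\[ \E f(R)\le\E^0[L_0f(\Lambda)]/\E L . \]
H\"older's inequality now gives the first two claims about $R$.

For the third, note that $L_{-n}$ is independent of $(L_0,\1_{\{K\ge n\}})$ for $n\ge1$. Together with \eqref{eq:walk}, this gives
\[ \E^0[L_0\Lambda]\le k\,\E L+\E L^2+\E L\cdot\E[L_0\sigma], \]
where $(L_0,S_0,D_0)$ gives the first step of the walk defining $\sigma$. The expected time for the walk to gain more than $x\ge0$ is at most $C(1+x)$, since it gains more than $1$ in finite expected time. Hence $\E[L_0\sigma]\le C\,\E[L(1+D)]$, and the claim follows.
\qed

\subsection{Proof of Theorem~\ref{thm:equal}: necessity}

Suppose that $Y$ codes $M$ with exponential tails. We find common regeneration times for $Y$ and $M$, and show that between them the input and the output have exactly the same probability.

\emph{Regeneration.} Choose $m$ with $\sum_{j\in\Z}\P(R>m+|j|)<\pi(s)$. Then there is a word $w$ such that $Y_{[-m,m]}=w$ forces $M_0=s$ and the event
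\[ G_0:=\{Y_{[-m,m]}=w\}\cap\{R_j\le m+|j|\text{ for all }j\in\Z\} \]
has positive probability. Let $G_n$ be the same event centered at $n$. Given $Y_{[-m,m]}=w$, the conditions with $j\le0$ depend only on $Y_{(-\infty,-m)}$, and those with $j\ge0$ only on $Y_{(m,\infty)}$.

A \textbf{bridge} of length $n\ge1$ is a word $v=(v_{-m},\dots,v_{n+m})$ which begins and ends with $w$, and on which $R_j\le m+\min\{j,n-j\}$ for $0\le j\le n$. Put
\[ q(v):=\prod_{i=1}^nq(v_i)=\prod_{i=m+1}^{n+m}q(v_i). \]
A bridge determines $M_{[0,n]}$, which is a loop $\varphi(v)$. Gluing two bridges along $w$ gives a bridge. This multiplies the values of $q$ and concatenates the loops. Call a bridge irreducible if it does not arise by gluing.

The event $G_0\cap G_n$ holds exactly when $Y_{[-m,n+m]}$ is a bridge, the conditions of $G_0$ hold to the left of $0$, and those of $G_n$ hold to the right of $n$. By the independence noted above, every bridge $v$ of length $n$ satisfies
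\[ \P\big(G_0\cap G_n\cap\{Y_{[-m,n+m]}=v\}\big)=\P(G_0)\,q(v). \]
On this event, $G_j$ holds for a given $0<j<n$ if and only if $v$ splits at $j$ into two bridges. It follows that, given $G_0$, the bridges between successive occurrences of the events $G_j$ are \iid, and each irreducible bridge $v$ has probability $q(v)$.

Keeping only the conditions with $|j|\le n/10$ changes $G_0$ by an event of probability $O(e^{-cn})$, and the resulting event depends only on the $Y_i$ with $|i|\le m+n/5$. Hence $\P(G_n\mid G_0)=\P(G_0)+O(e^{-cn})$. By Kendall's theorem, the lengths of the \iid\ bridges have exponential tails.

\emph{Bridges preserve probability.} Gluing $l$ copies of a bridge $v$ gives a cylinder which forces $l$ copies of $\varphi(v)$. Thus $\P(Y_{[-m,m]}=w)\,q(v)^l\le p(\varphi(v))^l$ for all $l$, and so $q(v)\le p(\varphi(v))$. On the other hand, the entropies are equal, so the ergodic theorem gives
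\[ \frac1n\sum_{i=1}^n\log\frac{P(M_{i-1},M_i)}{q(Y_i)}\to0\qquad\text{almost surely.} \]
Given $G_0$, and along the times $n$ at which $G_n$ occurs, the sum consists of \iid\ nonnegative terms $\log(p(\varphi(v))/q(v))$, whose number grows linearly in $n$. These terms must vanish. Therefore
\begin{equation}\label{eq:bridge}
q(v)=p(\varphi(v))\qquad\text{for every bridge }v.
\end{equation}

\emph{Condition \textup{(a)}.} We use a general observation. Let $(\zeta_i)$ be $(0,1]$-valued and jointly stationary with a renewal process. Suppose that, given a renewal at $0$, the pairs $(\ell,Z)$ formed by the length of a renewal interval and the product of the $\zeta_i$ over it are \iid, and that $\E z_0^\ell<\infty$ for some $z_0>1$. For small $\theta\ge0$, the function $f(z):=\E[z^\ell Z^\theta]$ equals $1$ at a unique point of $[1,z_0)$. We claim that this point is the radius of convergence of
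\[ \Psi(z):=\sum_{n\ge0}z^n\,\E(\zeta_1\cdots\zeta_n)^\theta . \]
Restricting to renewals at both $0$ and $n$ gives $\Psi(z)\ge c\sum_{l\ge0}f(z)^l$. For an upper bound, replace $\zeta_i$ by $1$ on the incomplete intervals at the two ends of $[1,n]$. Since $\sum_jz_0^j\,\P(\ell>j)<\infty$, summing over their lengths gives $\Psi(z)\le C\sum_{l\ge0}f(z)^l$ for $0<z\le z_0$. This proves the claim.

First take $\zeta_i=q(Y_i)$, for which the radius is $1/\beta(1+\theta)$, and then $\zeta_i=P(M_{i-1},M_i)$, both times with the renewals given by the events $G_j$. By \eqref{eq:bridge}, the two radii agree. Computing the second radius again, with the visits to $s$ as renewals, gives (a) with $t=1+\theta$.

\emph{Condition \textup{(b)}.} Obtain $Y'$ from $Y$ by moving the positive coordinates one step to the right and setting $Y'_1=a$. Then $Y'$ has the law of $Y$ given $Y_1=a$. For large $n$, the local approximations above to $G_{-n}$ and $G_n$ for $Y$ are independent, and coincide with those to $G_{-n}$ and $G_{n+1}$ for $Y'$. So all four events occur with probability tending to $\P(G_0)^2>0$. Hence there are bridges $v,v'$ of lengths $2n,2n+1$ with $q(v')=q(a)q(v)$. By \eqref{eq:bridge}, both $(2n,q(v))$ and $(2n+1,q(v'))$ belong to $\Gamma$, and (b) follows.
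\qed

\subsection{Proof of Theorem~\ref{thm:equal}: finite state spaces}

By Perron--Frobenius theory, $z=1/\rho(t)$ is the positive solution of $\sum_ep(e)^tz^{|e|}=1$, and $\rho$ is real-analytic on $\mathbb R$. So (a) says that $\beta=\rho$ on some $[1,1+\delta)$. The equality then extends to the open half-line of convergence of the Dirichlet series $\beta$. By Landau's theorem, a Dirichlet series with positive coefficients is singular at its abscissa of convergence, if that is finite. Hence $\beta=\rho$ on all of $\mathbb R$, and $|A|=\rho(0)<\infty$.

Now assume (a) and (b). If $h=0$, then $M$ is constant. We may therefore suppose that there are at least two letters and at least two excursions.

\emph{An automaton.} Marcus and Tuncel \cite{MT93} proved that a finite-state chain with the beta function of a Bernoulli shift is finitely equivalent to it. We use their theorem in its eigenvector form: if $\rho=\beta$, then there are nonzero functions $v_x(t)$, one for each state $x$ and each a finite sum of terms $\lambda^t$ with $\lambda>0$ (repetitions allowed), such that $P^{(t)}v(t)=\beta(t)v(t)$ for all $t$.

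Regard the terms of $v_x$ as a set $V_x$ of \textbf{tokens}, and write $|\tau|=\lambda$ for the weight of the token $\tau$ corresponding to a term $\lambda^t$. Let $V$ be the disjoint union of the sets $V_x$. Matching terms in the eigenvector equation gives bijections
\[ \Phi_x\colon V_x\times A\to\bigcup_{x':P(x,x')>0}V_{x'} \]
such that
\begin{equation}\label{eq:token}
|\tau|\,q(a)=P(x,x')\,|\tau'|\qquad\text{whenever }\Phi_x(\tau,a)=\tau'\in V_{x'} .
\end{equation}

The \textbf{label} $[f]$ of a path or word $f$ is the pair formed by its length and its probability. We write the group operation on labels multiplicatively. Fix $\tau_0\in V_s$, rescale the weights so that $|\tau_0|=1$, and fix a path $f_x$ from each $x$ to $s$. Any two paths from $x$ to $s$ have the same label modulo $\Gamma$. So, by (b) and \eqref{eq:token}, the coset $(0,|\tau|)[f_x]^{-1}\Gamma$ associated with $\tau\in V_x$ is preserved by all transitions. Discard the tokens whose coset is not $\Gamma$. The maps $\Phi_x$ remain bijections, and $\tau_0$ is kept. By \eqref{eq:token}, the total weight of $V_x$ is a harmonic function of $x$, and hence a positive constant.

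Iteration gives a weight-preserving bijection $\Phi_x^n$ from $V_x\times A^n$ to the set of pairs formed by a path of length $n$ from $x$ and a token at its endpoint. Here the weight of a pair is the weight of the token times the probability of the word or path.

\emph{A reset word.} Consider the finitely many elements
\[ g=(0,|\tau|/|\tau_1|)\,[f_x]^{-1}\in\Gamma,\qquad \tau\in V_x,\quad\tau_1\in V_s, \]
where $x$ ranges over all states. Each is a ratio of labels of loops. Clearing denominators gives a loop $\omega$ such that every $[\omega]g$ is the label of a loop. Append to $\omega$ many copies of each of two distinct excursions. As these copies can be reordered, every $[\omega]g$ is now the label of at least $|V|$ loops.

Let $n:=|\omega|\ge2$, and let $(\tau_1,w_0)$ be the preimage of $(\omega,\tau_0)$ under $\Phi_s^n$. For $\tau\in V_x$ and the corresponding $g$, we have $(0,|\tau|)[w_0]=[f_x][\omega]g$. We can therefore choose distinct paths $f_\tau$, $\tau\in V_x$, from $x$ to $s$ with $[f_\tau]=(0,|\tau|)[w_0]$. The assignment
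\[ (\tau,w_0)\mapsto(\Phi_x^n)^{-1}(f_\tau,\tau_0) \]
is injective and preserves weight. Extend it to a weight-preserving permutation $\Theta_x$ of $V_x\times A^n$.

\emph{The coding.} Fix distinct letters $a,b$ and put $w_1:=a^{n-1}b$. At time $i$, the algorithm holds a token $\tau\in V_x$ and a tape $(y_j)_{j>i}$, and it outputs $x$. It then performs two operations.
\begin{enumerate}
\item If $y_{(i+n,i+2n]}=w_1$, replace $(\tau,y_{(i,i+n]})$ by its image under $\Theta_x$.
\item Replace $\tau$ by $\Phi_x(\tau,y_{i+1})$, and move to time $i+1$.
\end{enumerate}
Start at time $i_0$ with the tape $Y_{(i_0,\infty)}$ and, independently, with $x$ drawn from $\pi$ and $\tau\in V_x$ drawn proportionally to weight. Given the outputs so far, the token is always distributed proportionally to weight, and the tape is independent of it and \iid\ with law $q$. Indeed, the first operation preserves this joint law because $\Theta_x$ preserves weight and the test concerns other coordinates. By \eqref{eq:token}, the second operation moves to $x'$ with probability $P(x,x')$ and restores the same description. So the output is the stationary chain.

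The test in the first operation examines only letters that have not been altered. Since $w_1$ cannot overlap itself, the times at which the test is passed differ by at least $n$. Suppose that $Y_{(i,i+2n]}=w_0w_1$ for some $i\ge i_0$. Then the tape at time $i$ still begins with $w_0w_1$, the permutation is applied at time $i$, and no permutation is applied at times $i+1,\dots,i+n-1$. The algorithm thus arrives at time $i+n$ with the token $\tau_0$ and the unaltered tape $Y_{(i+n,\infty)}$, however it was started.

Consequently the outputs stabilize as $i_0\to-\infty$. The limit is a shift-equivariant function of $Y$ with the law of $M$. Its value at $0$ is determined by $Y$ between the last occurrence of $w_0w_1$ in $Y_{(-\infty,0]}$ and time $2n$, so the coding window has exponential tails.
\qed

\section{Open problems}

Theorem~\ref{thm:main} gives the infimum of the source entropy for every chain, but we have determined when the value $h$ is attained only for finite state spaces. For infinite state spaces, Theorem~\ref{thm:equal} leaves at most one candidate source, and we do not know exactly when it works.

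\begin{question}
Which infinite-state chains satisfying conditions (a) and (b) of Theorem~\ref{thm:equal} are coded with exponential tails by an \iid\ process of the same entropy? Which renewal processes are?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADR} M.~A. Akcoglu, A.~del Junco and M.~Rahe, Finitary codes between Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} 47 (1979), 305--314.

\bibitem{AS} O.~Angel and Y.~Spinka, Markov chains with exponential return times are finitary, \emph{Ergodic Theory Dynam. Systems} 41 (2021), 2918--2926. arXiv:1908.06240.

\bibitem{Ash} J.~Ashley, Bounded-to-1 factors of an aperiodic shift of finite type are 1-to-1 almost everywhere factors also, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 615--625.

\bibitem{CGT} J.-R. Chazottes, S.~Gallo and D.~Takahashi, Finitary coding and Gaussian concentration for random fields, arXiv:2602.14618.

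\bibitem{Gab} U.~Gabor, Moments of finitary factor maps between Bernoulli processes, arXiv:2509.06018.

\bibitem{Gut} A.~Gut, \emph{Stopped Random Walks}, 2nd ed., Springer, 2009.

\bibitem{HHPR} N.~Harvey, A.~E. Holroyd, Y.~Peres and D.~Romik, Universal finitary codes with exponential tails, \emph{Proc. London Math. Soc.} 94 (2007), 475--496.

\bibitem{HP} N.~Harvey and Y.~Peres, An invariant of finitary codes with finite expected square root coding length, \emph{Ergodic Theory Dynam. Systems} 31 (2011), 77--90.

\bibitem{KS} M.~Keane and M.~Smorodinsky, Finitary isomorphisms of irreducible Markov shifts, \emph{Israel J. Math.} 34 (1979), 281--286.

\bibitem{KY} D.~E. Knuth and A.~C. Yao, The complexity of nonuniform random number generation, in \emph{Algorithms and Complexity}, Academic Press, 1976, 357--428.

\bibitem{Kri} W.~Krieger, On the finitary isomorphisms of Markov shifts that have finite expected coding time, \emph{Z. Wahrsch. Verw. Gebiete} 65 (1983), 323--328.

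\bibitem{MT93} B.~Marcus and S.~Tuncel, Matrices of polynomials, positivity, and finite equivalence of Markov chains, \emph{J. Amer. Math. Soc.} 6 (1993), 131--147.

\bibitem{MT01} B.~Marcus and S.~Tuncel, Resolving Markov chains onto Bernoulli shifts via positive polynomials, \emph{Mem. Amer. Math. Soc.} 150 (2001), no.~710.

\bibitem{MS} T.~Meyerovitch and Y.~Spinka, Entropy-efficient finitary codings, \emph{J. Mod. Dyn.} 20 (2024), 1--49.

\bibitem{MeT} S.~Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Par} W.~Parry, Finitary isomorphisms with finite expected code lengths, \emph{Bull. London Math. Soc.} 11 (1979), 170--176.

\bibitem{Rud} D.~J. Rudolph, A mixing Markov chain with exponentially decaying return times is finitarily Bernoulli, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 85--97.

\bibitem{Sch} K.~Schmidt, Invariants for finitary isomorphisms with finite expected code lengths, \emph{Invent. Math.} 76 (1984), 33--40.

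\bibitem{Spi} Y.~Spinka, A new proof of finitary isomorphism for Markov chains, arXiv:2506.04069.

\end{thebibliography}

\end{document}
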